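\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\act}{\curvearrowright}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\eoc}{\hfill$\square$\medskip}

\begin{document}

\title[Rigidity and non-rigidity for compact actions]{Orbit equivalence rigidity and non-rigidity for compact actions with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana proved that stably orbit equivalent translation actions with spectral gap on profinite groups are virtually conjugate, and asked to what extent this holds for general compact or profinite actions $\Gamma\act G/K$. We show that it fails in general: every such translation action of a finitely generated free group has the same orbits as continuum many pairwise not virtually conjugate free profinite actions with spectral gap. On the other hand, we prove rigidity whenever $\Gamma\act G$ has spectral gap and the second action satisfies a condition on stabilizers of finite tuples. If the first action is a translation action, this condition is also necessary. It holds for free compact actions on connected spaces and on homogeneous spaces of real or $p$-adic Lie groups, and for all free congruence actions of Zariski dense subgroups of $SL_d(\mathbb Z)$. We also classify strongly ergodic translation actions on arbitrary locally compact second countable groups, up to stable orbit equivalence and Borel reducibility.
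\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
We study when an isometric action of a countable group is determined by its partition into orbits. Our starting point is a theorem of A. Ioana \cite[Theorem A]{Io13}. Let $\Gamma<G$ and $\Lambda<H$ be countable dense subgroups of profinite groups, and suppose that the left translation action $\Gamma\act G$ has spectral gap. The theorem says that $\Gamma\act G$ and $\Lambda\act H$ are stably orbit equivalent exactly when some topological isomorphism $G_0\to H_0$ between open subgroups carries $\Gamma\cap G_0$ onto $\Lambda\cap H_0$. The same criterion, with $H_0$ merely closed, characterizes Borel reducibility. In the remarks following this theorem, Ioana asks to what extent it holds for arbitrary ergodic compact or profinite actions. We show that the unrestricted statement is false, and we prove it under a hypothesis that the usual algebraic examples satisfy.

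We first fix some terminology. The orbit equivalence relation of an action $\Gamma\act X$ is denoted by $\mathcal R(\Gamma\act X)$. A {\it stable orbit equivalence} between nonsingular actions $\Gamma\act X$ and $\Lambda\act Y$ is a nonsingular isomorphism $\theta:A\to B$ between non-null subsets with $\theta(\Gamma x\cap A)=\Lambda\theta(x)\cap B$ for almost every $x\in A$. It is an {\it orbit equivalence} if $A$ and $B$ are conull. A {\it Borel reduction} is a Borel map $\theta:X\to Y$ such that $x'\in\Gamma x\Leftrightarrow\theta(x')\in\Lambda\theta(x)$. A probability measure preserving action has {\it spectral gap} if there are no almost invariant unit vectors in $L^2(X)\ominus\mathbb C1$. This implies strong ergodicity (see Section \ref{prelim}).

By a {\it compact action} we mean an action $\Gamma\act X=G/K$, where $G$ is a compact metrizable group, $\Gamma<G$ is countable and dense, $K<G$ is closed, and $X$ carries its $G$-invariant probability measure $m_X$. It is {\it profinite} if $G$ is profinite, and a {\it translation action} if $K=\{e\}$. Unless we say otherwise, free means essentially free.

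\subsection{Rigidity for compact actions}
A general compact action has no invariant partition into open sets, so the conclusion of a rigidity theorem has to be local. For $U\subset X$, put $\Gamma_U=\{g\in\Gamma\mid gU\cap U\neq\emptyset\}$.

\begin{definition}
A {\it local conjugacy} between compact actions $\Gamma\act X$ and $\Lambda\act Y$ is a homeomorphism $\theta:U\to U'$ between non-empty open subsets, together with a bijection $\delta:\Gamma_U\to\Lambda_{U'}$, such that
$$gx=x'\;\Longleftrightarrow\;\delta(g)\theta(x)=\theta(x'),\qquad\text{for all } g\in\Gamma_U\text{ and }x,x'\in U.$$
\end{definition}

Free profinite actions are locally conjugate if and only if they are virtually conjugate (Lemma \ref{block}).

If a group $H$ acts on $Y$ and $\by\in Y^k$, we write $H_\by$ for the subgroup fixing all entries of $\by$. Note that $\lambda\in H_\by H_\bz$ if and only if some $h\in H$ acts as the identity on $\by$ and as $\lambda$ on $\bz$.

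\begin{definition}\label{sep}
A compact action $\Lambda\act Y=H/L$ is {\it separated} if there is a non-null Borel set $U\subset Y$ with the following property. For every $\lambda\in\Lambda\setminus\{e\}$ there is $k\geqslant1$ such that $\lambda\notin H_\by H_\bz$ for almost every $(\by,\bz)\in U^k\times U^k$.
\end{definition}

Translation actions are separated, with $k=1$. Our main result is the following.

\begin{main}\label{A}
Let $\Gamma\act X=G/K$ and $\Lambda\act Y=H/L$ be free compact actions. Assume that the translation action $\Gamma\act G$ has spectral gap, or just that it is strongly ergodic.
\begin{enumerate}
\item Suppose that $\Lambda\act Y$ is separated. Then the actions are stably orbit equivalent (respectively, orbit equivalent) if and only if there is a local conjugacy $U\to U'$ between them (respectively, one with $m_X(U)=m_Y(U')$). Moreover, every stable orbit equivalence induces the same map on orbits as some local conjugacy, almost everywhere.
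\item Suppose that $\Gamma\act X$ is separated (for instance, $K=\{e\}$) and that the actions are stably orbit equivalent. Then they are locally conjugate if and only if $\Lambda\act Y$ is separated.
\end{enumerate}
\end{main}

In the following situations, no hypothesis on the second action remains.

\begin{mcor}\label{B}
Let $\Gamma\act G/K$ and $\Lambda\act H/L$ be free compact actions such that $\Gamma\act G$ has spectral gap. Assume that $H/L$ is connected, or that $H$ is a real or $p$-adic Lie group. Then the actions are stably orbit equivalent if and only if they are locally conjugate.
\end{mcor}

\begin{mcor}\label{C}
Let $d,d'\geqslant2$. Let $\Gamma<SL_d(\mathbb Z)$ and $\Lambda<SL_{d'}(\mathbb Z)$ be Zariski dense subgroups containing no scalar matrix other than the identity. Let $G<SL_d(\widehat{\mathbb Z})$ and $H<SL_{d'}(\widehat{\mathbb Z})$ be their closures, and let $K<G$ and $L<H$ be arbitrary closed subgroups of infinite index.

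Then $\Gamma\act G/K$ and $\Lambda\act H/L$ are free, and they are stably orbit equivalent if and only if they are virtually conjugate.
\end{mcor}

{\bf Example.} For $\Gamma$ as in Corollary \ref{C} and an infinite set of primes $S$, let $X_{\Gamma,S}$ be the closure of a $\Gamma$-orbit in $\prod_{p\in S}\mathbb P^{d-1}(\mathbb F_p)$. If $d=d'$ and $\Gamma\act X_{\Gamma,S}$ is stably orbit equivalent to $\Lambda\act X_{\Lambda,T}$, then $S\Delta T$ is finite (see the end of Section \ref{cors}).

\medskip
{\bf Remarks.}
\begin{itemize}
\item The closest earlier results are also due to Ioana. The result \cite[Theorem 6.1]{Io13} treats connected $G$ and $H$ when $\pi_1(G)$ is finite, $\Lambda$ is icc, $\Gamma$ has no non-trivial finite normal subgroup, and Definition \ref{sep} holds with $U=Y$ and $k=1$. Our definition is modeled on this last assumption. The result \cite[Theorem F]{Io14} treats quotients of connected center-free real algebraic groups, not necessarily compact, by connected algebraic subgroups.
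\item Homomorphisms into $\mathcal R(\Lambda\act Y)$ are described in \cite[Theorem 5.1]{Io13} when $G$ is profinite, or connected with finite fundamental group, and $H$ acts freely on almost all $k$-tuples in the image, for some $k$. The Lie cases of Corollary \ref{B} are close to that result. It does not cover the example above, where $k$ random points share their first coordinate with positive probability.
\item Spectral gap for $\Gamma\act G$ is known to prevent orbit equivalence with a profinite action unless $G$ is profinite \cite{Io18}. For groups with property (T), much stronger superrigidity theorems hold \cite{Io08,Fu09}.
\end{itemize}

\subsection{Translation actions}
For translation actions we can also treat Borel reducibility, and the groups need not be compact. A {\it local homomorphism} from $G$ to $H$ is a continuous map $\rho:V\to H$, defined on an open neighborhood $V$ of $e$ in $G$, such that $\rho(xy)=\rho(x)\rho(y)$ whenever $x,y,xy\in V$.

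\begin{main}\label{D}
Let $\Gamma$ be a countable dense subgroup of a locally compact second countable (l.c.s.c.) group $G$, and assume that $\Gamma\act G$ is strongly ergodic. Let $\Lambda$ be a countable subgroup of a Polish group $H$.
\begin{enumerate}
\item $\mathcal R(\Gamma\act G)$ is Borel reducible to $\mathcal R(\Lambda\act H)$ if and only if there is an injective local homomorphism $\rho:V\to H$ with $\rho^{-1}(\Lambda)=\Gamma\cap V$.
\item If $H$ is l.c.s.c.\ and $\Lambda$ is dense, then $\Gamma\act G$ and $\Lambda\act H$ are stably orbit equivalent if and only if there is such a $\rho$ which is also an open map.
\end{enumerate}
\end{main}

Earlier results of this kind assume that $G$ is profinite, or compact and connected with finite fundamental group \cite{Io13}; that $G$ is simply connected, or a connected center-free Lie group \cite{Io14}; or that the kernel of its modular function is simply connected \cite{Gi26}. Theorem \ref{D} needs only a localization of the arguments of \cite{Fu09,Io13,Io14}.

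\subsection{Failure of rigidity}
The next theorem shows that \cite[Theorem A]{Io13} does not extend to all free profinite actions with spectral gap. It fails for every action of a finitely generated free group to which that theorem applies.

\begin{main}\label{E}
Let $\Gamma$ be a free group of finite rank at least $2$, embedded densely in a profinite group $G$ so that $\Gamma\act G$ has spectral gap. Then there are continuum many pairwise not virtually conjugate profinite actions of $\Gamma$ on the space $G$ which have spectral gap, are free at every point, and have exactly the same orbits as the translation action.
\end{main}

For instance, $\Gamma$ may be generated by $\bigl(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\bigr)$, with $G$ its closure in $SL_2(\mathbb Z_p)$.

Theorem \ref{E} shows that separatedness cannot be removed from Theorem \ref{A}(1), even if $K=\{e\}$. Exchanging the two actions, it shows that spectral gap on $G$ cannot be weakened to spectral gap on $G/K$, even if $L=\{e\}$. One might still expect rigidity when both $\Gamma\act G$ and $\Lambda\act H$ have spectral gap. This is false as well.

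\begin{main}\label{F}
There are a finitely generated group $\Gamma$, a profinite group $G$, a closed subgroup $K<G$, and continuum many dense embeddings $\Gamma\hookrightarrow G$ with the following properties. All the translation actions $\Gamma\act G$ have spectral gap. The actions $\Gamma\act G/K$ are free at every point, have the same orbits, and are pairwise not virtually conjugate.
\end{main}

Two questions are left open. We do not know whether spectral gap on $G/K$ suffices when the spaces are connected, and we do not classify general compact actions up to Borel reducibility.

\subsection{Comments on the proofs}
Let $\Theta:G\to Y$ map $\Gamma$-orbits into $\Lambda$-orbits, with cocycle $w$. When $Y=H$, Ioana's idea is that $\Theta(x)^{-1}\Theta(xt)$ is an almost invariant function of $x$ for small $t$. It is therefore constant on a large set, on which $w(g,xt)=w(g,x)$.

For $Y=H/L$, the relative position of two points carries too little information. Using $k$ points helps, but $k$ has to grow with the element $w(g,x)^{-1}w(g,xt)$ that we want to rule out, while the neighborhood containing $t$ must stay fixed. We use instead the $H$-orbit of an infinite configuration: the images under $\Theta$ of two random sequences, converging rapidly to $x$ and to $xt$. This orbit is still almost invariant. For each $g$, the cocycle is eventually constant along both sequences, and separatedness applies to their tails. We then untwist $w$ on a neighborhood of $K$, following A. Furman's method \cite{Fu09}.

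For Theorem \ref{E}, we multiply a free generator by an element of the full group of another generator. Changing generators within full groups is a familiar source of flexibility for free products; compare \cite[Theorem 2.27]{MS02} and \cite{Li15}. The point here is that this can be done at infinitely many scales, while keeping the action isometric and keeping spectral gap.

\subsection{Organization of the paper}
Section \ref{prelim} contains preliminaries and Section \ref{coc} the local untwisting theorem. Theorems \ref{A} and \ref{D} are proved in Section \ref{hom}, the corollaries in Section \ref{cors}, and Theorems \ref{E} and \ref{F} in Section \ref{counter}.

\section{Preliminaries}\label{prelim}

Given an l.c.s.c.\ group $G$ and a compact subgroup $K$, we fix a probability measure $\mu$ on $G$ which is equivalent to Haar measure and invariant under right translation by $K$. We use the following standard facts.
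\begin{itemize}
\item If $f$ is a Borel map from $G$ to a Polish space, then $t\mapsto f(\cdot\,t)$ is continuous for convergence in measure. Also, $\sup_A|\mu(At)-\mu(A)|\to0$ as $t\to e$.
\item If $A\subset G$ is non-null, then $A^{-1}A$ and $AA^{-1}$ are neighborhoods of $e$.
\item Dense subgroups of $G$ act ergodically by left translation.
\end{itemize}

\subsection{Strong ergodicity}
A nonsingular action $\Gamma\act(Z,\mu)$ on a probability space is {\it strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(gA_n\Delta A_n)\to0$ for all $g\in\Gamma$. This depends only on the measure class.

\begin{lemma}[{\cite[Lemma 2.5]{Io13}}]\label{const}
Let $\Gamma\act(Z,\mu)$ be strongly ergodic and $\varepsilon\in(0,1)$. There are a finite set $F\subset\Gamma$ and $\eta>0$ with the following property. If $\rho$ is a Borel map from $Z$ to a standard Borel space and $\mu(\{x\mid\rho(gx)\neq\rho(x)\})\leqslant\eta$ for all $g\in F$, then $\rho$ is constant on a set of measure at least $1-\varepsilon$.
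\end{lemma}

{\it Proof.} Choose $F$ and $\eta$ so that no set $A$ with $\mu(A)\in[\frac\varepsilon2,1-\frac\varepsilon2]$ satisfies $\mu(g^{-1}A\Delta A)\leqslant\eta$ for all $g\in F$. We may take $\rho$ real valued. Its distribution function omits the interval $[\frac\varepsilon2,1-\frac\varepsilon2]$, so it has a jump of size at least $1-\varepsilon$. \eop

\subsection{Local conjugacy}
A local conjugacy restricts to a local conjugacy on every non-empty open subset of its domain.

\begin{lemma}\label{measure}
Let $\Gamma\act X=G/K$ be a compact action and $U\subset X$ a non-empty open set. Let $\nu$ be a finite measure on $U$ with $\nu(gA)=\nu(A)$ whenever $g\in\Gamma$ and $A,gA\subset U$. Then $\nu$ is a multiple of $m_X|_U$. In particular, a local conjugacy scales the measure and is a stable orbit equivalence.
\end{lemma}

{\it Proof.} Finitely many sets $gU$ cover $X$, and the measures $g_*\nu$ agree on overlaps. So $\nu$ extends to a finite $\Gamma$-invariant measure on $X$, which is $G$-invariant by density. \eop

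A {\it block} of a profinite action $\Gamma\act G/K$ is a non-empty clopen set $U$ whose $G$-translates are pairwise equal or disjoint. Blocks form a basis of the topology. If $U$ is a block, then $\Gamma_U$ is its stabilizer in $\Gamma$ and has finite index. Two profinite actions are {\it virtually conjugate} if, for some blocks $U$ and $U'$, the actions $\Gamma_U\act U$ and $\Lambda_{U'}\act U'$ are conjugate by a homeomorphism and a group isomorphism. Allowing measurable conjugacies gives the same notion, since these agree almost everywhere with homeomorphisms.

\begin{lemma}\label{block}
Let $(\theta,\delta)$ be a local conjugacy between free profinite actions $\Gamma\act G/K$ and $\Lambda\act H/L$, and let $U$ be a block in its domain. Then $U'=\theta(U)$ is a block and $\delta:\Gamma_U\to\Lambda_{U'}$ is a group isomorphism. Hence local and virtual conjugacy coincide for such actions.
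\end{lemma}

{\it Proof.} The set $U'$ is clopen, and every element of $\Lambda_{U'}=\delta(\Gamma_U)$ preserves it. Its stabilizer in $H$ is open, so each $H$-translate of $U'$ is a $\Lambda$-translate. Thus $U'$ is a block. The elements $\delta(gg')$ and $\delta(g)\delta(g')$ agree on $U'$, so they are equal by freeness. \eop

\begin{lemma}\label{invariance}
A separated compact action is free. A free compact action which is locally conjugate to a separated one is separated.
\end{lemma}

{\it Proof.} The set $U$ in Definition \ref{sep} can be replaced by a translate under the acting group, or by a non-null subset. If $\lambda\neq e$ fixes a non-null set, we may therefore assume by ergodicity that it fixes $U$ pointwise. Then $\lambda\in H_\by$ for all $\by\in U^k$, a contradiction.

Now let $(\theta:U\to U',\delta)$ be a local conjugacy from $\Gamma\act G/K$ to $\Lambda\act H/L$, and let the set $A$ witness that the first action is separated. Fix an $H$-invariant metric on $H/L$. After translating and shrinking $A$, we may assume that $A\subset U$ and that every point within distance $\operatorname{diam}\theta(A)$ of $\theta(A)$ lies in $U'$.

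Let $\bx,\bx'\in A^k$ and $\lambda\in\Lambda\setminus\{e\}$. Suppose that $h\in H$ fixes $\theta(\bx)$ and agrees with $\lambda$ on $\theta(\bx')$. Then $h\theta(A)\subset U'$, so $\lambda=\delta(g)$ for some $g\in\Gamma_U\setminus\{e\}$. Choose $\lambda_n\in\Lambda_{U'}$ converging to $h$. Any limit point in $G$ of $\delta^{-1}(\lambda_n)$ fixes $\bx$ and agrees with $g$ on $\bx'$. Hence $g\in G_\bx G_{\bx'}$. For suitable $k$ depending on $g$, this happens only for a null set of $(\bx,\bx')$. By Lemma \ref{measure}, $\theta(A)$ witnesses that the second action is separated. \eop

\section{Cocycle rigidity}\label{coc}

The next result is a local form of the untwisting criterion of \cite{Io08} and \cite[Theorem 5.21]{Fu09}; see also \cite[Theorem 3.1]{Io13}. The proof follows Furman's, but omits the step that passes from a neighborhood to the whole group, and keeps track of $K$.

\begin{theorem}\label{untwist}
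Let $\Gamma$ be a countable dense subgroup of an l.c.s.c.\ group $G$, and let $K<G$ be compact. Let $w:\Gamma\times G\to\Lambda$ be a Borel cocycle into a countable group, with $w(g,xk)=w(g,x)$ for all $k\in K$. Assume that for every $\varepsilon>0$ there is a neighborhood $V$ of $e$ such that, for each $t\in V$, some Borel set $E_t$ with $\mu(E_t)\geqslant1-\varepsilon$ satisfies
\begin{equation}\label{uniform}
w(g,xt)=w(g,x)\qquad\text{whenever }g\in\Gamma\text{ and }x,gx\in E_t.
\end{equation}
Then there are an open neighborhood $O=OK$ of $e$, a right $K$-invariant Borel map $\phi:O\to\Lambda$ and a map $\delta:\Gamma\cap OO^{-1}\to\Lambda$ such that
$$w(g,x)=\phi(gx)\delta(g)\phi(x)^{-1}\qquad\text{for all $g$ and almost every }x\in O\cap g^{-1}O.$$
\end{theorem}

{\it Proof.} Call a Borel map $\psi:G\to\Lambda$ a {\it $t$-transfer} if
$$w(g,xt)\psi(x)=\psi(gx)w(g,x)\qquad\text{for all $g\in\Gamma$ and almost every $x$.}$$
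The set where two $t$-transfers agree is $\Gamma$-invariant, hence null or conull.

Take an open $V$ as in the hypothesis for $\varepsilon=\frac18$, so small that $|\mu(At^{-1})-\mu(A)|\leqslant\frac18$ for all $t\in V$ and all Borel sets $A$. The same bound then holds for $t\in W:=KVK$.

For $v\in V$, put $\psi_v(gx)=w(g,xv)w(g,x)^{-1}$, where $g\in\Gamma$ and $x\in E_v$. By \eqref{uniform} and the cocycle identity, this is well defined on a conull set. It is a $v$-transfer, and it equals $e$ on $E_v$. If $t=k_1vk_2$ with $k_1,k_2\in K$, then $x\mapsto\psi_v(xk_1)$ is a $t$-transfer. So for every $t\in W$ there is a unique $t$-transfer $\psi_t$ which equals $e$ on a set of measure at least $\frac78$. By uniqueness, $\psi_{tk}=\psi_t$ for $k\in K$, and $\psi_t\to e$ in measure as $t\to e$.

Let $t,u,tu\in W$. The map $x\mapsto\psi_u(xt)\psi_t(x)$ is a $tu$-transfer, and it equals $e$ on a set of measure at least $\frac58$. Hence
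\begin{equation}\label{psi}
\psi_{tu}(x)=\psi_u(xt)\psi_t(x)\qquad\text{for almost every }x.
\end{equation}
In particular, $t\mapsto\psi_t$ is continuous in measure on $W$, so we may assume that $\psi_t(x)$ is jointly Borel.

Choose an open neighborhood $V_0$ of $e$ with $V_0^{-1}V_0\subset V$, and put $O=V_0K$. Then $O^{-1}O\subset W$. For $x,y\in O$, define $\Psi(x,y)=\psi_{x^{-1}y}(x)$. By \eqref{psi} and Fubini's theorem,
$$\Psi(x,z)=\Psi(y,z)\Psi(x,y)\quad\text{and}\quad\Psi(x,yk)=\Psi(x,y)$$
for almost every $(x,y,z,k)\in O^3\times K$. So for almost every $x_0\in O$, the map $\Psi(x_0,\cdot)$ agrees almost everywhere with a right $K$-invariant Borel map $\phi$, and $\Psi(y,z)=\phi(z)\phi(y)^{-1}$ almost everywhere. Fix such an $x_0$.

For $g\in\Gamma$ and almost all $y,z\in O\cap g^{-1}O$, the transfer identity reads $w(g,z)\Psi(y,z)=\Psi(gy,gz)w(g,y)$. Equivalently,
$$\phi(gz)^{-1}w(g,z)\phi(z)=\phi(gy)^{-1}w(g,y)\phi(y).$$
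We let $\delta(g)$ be this common value. \eop

\section{Homomorphism rigidity and proofs of Theorems \ref{A} and \ref{D}}\label{hom}

\subsection{Homomorphism rigidity}
We consider actions $H\act Y$ of two types:
\begin{itemize}
\item[(a)] a continuous action of a compact metrizable group on a compact metrizable space;
\item[(b)] the left translation action of a Polish group on itself.
\end{itemize}
In both cases, the diagonal $H$-orbits in $Y^{\mathbb N}$ are the fibers of a Borel map to a standard Borel space. In case (a) we use the quotient map, and in case (b) the map $(y_n)_n\mapsto(y_1^{-1}y_n)_n$.

\begin{theorem}\label{tech}
Let $\Gamma$ be a countable dense subgroup of an l.c.s.c.\ group $G$ such that $\Gamma\act G$ is strongly ergodic, and let $K<G$ be compact. Let $H\act Y$ be of type (a) or (b), and let $\Lambda<H$ be countable. Let $\Theta:G\to Y$ be a right $K$-invariant Borel map with $\Theta(\Gamma x)\subset\Lambda\Theta(x)$ for almost every $x$. Put $\nu=\Theta_*\mu$ and assume:
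\begin{itemize}
\item[$(*)$] for every $\lambda\in\Lambda\setminus\{e\}$ there is $k=k(\lambda)$ such that $\lambda\notin H_\by H_\bz$ for $\nu^{\otimes2k}$-almost every $(\by,\bz)\in Y^k\times Y^k$.
\end{itemize}
Then there are an open neighborhood $O=OK$ of $e$, a continuous right $K$-invariant map $\Theta':O\to Y$ and a map $\delta:\Gamma\cap OO^{-1}\to\Lambda$ such that:
\begin{enumerate}
\item $\Theta'(x)\in\Lambda\Theta(x)$ for almost every $x\in O$;
\item $\Theta'(gx)=\delta(g)\Theta'(x)$ whenever $g\in\Gamma$ and $x,gx\in O$;
\item in case (b), $\Theta'(x)^{-1}\Theta'(y)$ depends only on $x^{-1}y$.
\end{enumerate}
If $\Theta$ is countable-to-one on a conull subset of $G/K$, then we can take $\Theta'$ injective on $O/K$.
\end{theorem}

Condition $(*)$ is automatic in case (b).

\medskip
{\it Proof.} By $(*)$, $\nu$-almost every point has trivial stabilizer in $\Lambda$. So the formula $\Theta(gx)=w(g,x)\Theta(x)$ defines a right $K$-invariant Borel cocycle $w:\Gamma\times G\to\Lambda$.

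\medskip
{\bf Claim 1.} The cocycle $w$ satisfies the hypothesis of Theorem \ref{untwist}.

{\it Proof of Claim 1.} Let $\varepsilon\in(0,1)$, and take $F$ and $\eta$ from Lemma \ref{const}. Put
$$D(g,u)=\{x\in G\mid w(g,xu)\neq w(g,x)\}.$$
For each $g$, we have $\mu(D(g,u))\to0$ as $u\to e$. Choose a neighborhood $V$ of $e$ with $\mu(D(g,t))\leqslant\eta/2$ for all $g\in F$ and $t\in V$, and fix $t\in V$.

Let $F=F_1\subset F_2\subset\cdots$ be finite sets exhausting $\Gamma$. Choose open neighborhoods $V_n$ of $e$ such that
\begin{equation}\label{small}
\mu(D(g,u))\leqslant2^{-n-2}\eta\quad\text{and}\quad\mu(D(g,u)t^{-1})\leqslant2^{-n-2}\eta,\qquad g\in F_n,\ u\in V_n.
\end{equation}
Pick $u_n,v_n\in V_n$, for $n\geqslant1$, independently at random, with laws absolutely continuous with respect to $\mu$. For fixed $x$, any finitely many of the points $xu_n$, $xtv_n$ have an absolutely continuous joint law. By $(*)$ and Fubini's theorem, we can fix the two sequences so that, for almost every $x$, every $\lambda\in\Lambda\setminus\{e\}$ and every $n$,
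\begin{equation}\label{generic}
\lambda\notin H_\by H_\bz,\quad\text{where }\by=(\Theta(xu_{n+i}))_{i=1}^{k(\lambda)}\text{ and }\bz=(\Theta(xtv_{n+i}))_{i=1}^{k(\lambda)}.
\end{equation}

Define $\sigma:G\to Y^{\mathbb N}$ by
$$\sigma(x)=\bigl(\Theta(xu_1),\Theta(xtv_1),\Theta(xu_2),\Theta(xtv_2),\dots\bigr).$$
If $g\in F$, then $\sigma(gx)=w(g,x)\sigma(x)$ for almost every $x$ outside
$$D(g,t)\cup\bigcup_nD(g,u_n)\cup\bigcup_nD(g,v_n)t^{-1}.$$
By \eqref{small}, this set has measure at most $\eta$. Lemma \ref{const} gives a Borel set $E_t$ with $\mu(E_t)\geqslant1-\varepsilon$ such that $\sigma(E_t)$ lies in a single $H$-orbit.

By \eqref{small} and the Borel--Cantelli lemma, for almost every $x$ and every $g\in\Gamma$,
\begin{equation}\label{tails}
\Theta(gxu_n)=w(g,x)\Theta(xu_n)\quad\text{and}\quad\Theta(gxtv_n)=w(g,xt)\Theta(xtv_n)
\end{equation}
for all large $n$. Remove a null set from $E_t$ so that \eqref{generic} and \eqref{tails} hold at all of its points.

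Let $x,gx\in E_t$, and choose $h\in H$ with $\sigma(gx)=h\sigma(x)$. Put $\lambda=w(g,x)^{-1}w(g,xt)$. By \eqref{tails}, for all large $n$ the element $w(g,x)^{-1}h$ fixes $\Theta(xu_n)$ and agrees with $\lambda$ at $\Theta(xtv_n)$. By \eqref{generic}, $\lambda=e$. This is \eqref{uniform}. \eoc

Theorem \ref{untwist} now provides $O$, $\phi$ and $\delta$. The right $K$-invariant map $\Theta'(x)=\phi(x)^{-1}\Theta(x)$ satisfies (1), and satisfies (2) almost everywhere. In case (a), fix an $H$-invariant metric $d$ on $Y$ and put $f(x,y)=d(\Theta'(x),\Theta'(y))$. In case (b), put $f(x,y)=\Theta'(x)^{-1}\Theta'(y)$.

\medskip
{\bf Claim 2.} After a change on a null set, $\Theta'$ is continuous and $f(x,y)$ depends only on $x^{-1}y$.

{\it Proof of Claim 2.} For $t\in O^{-1}O$, the function $x\mapsto f(x,xt)$ on $O\cap Ot^{-1}$ is almost everywhere invariant under the restriction of $\mathcal R(\Gamma\act G)$. So it is almost everywhere equal to a constant $c(t)$. Continuity of translations in measure shows that $c$ is continuous. By Fubini's theorem, there is a conull set $O'\subset O$ such that, for each $x\in O'$, we have $f(x,y)=c(x^{-1}y)$ for almost every $y\in O$.

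In case (b), fix $x\in O'$. Then $\Theta'$ agrees almost everywhere with the continuous map $y\mapsto\Theta'(x)c(x^{-1}y)$.

In case (a), let $x,x'\in O'$. Then $f(x,x')\leqslant c(x^{-1}y)+c(x'^{-1}y)$ for almost every $y\in O$. Letting $y\to x'$ gives $f(x,x')\leqslant c(x^{-1}x')$. Since $c(e)=0$, the map $\Theta'|_{O'}$ is uniformly continuous, and so extends continuously to $O$.

In both cases, $f(x,y)=c(x^{-1}y)$ now holds everywhere by continuity. \eoc

By continuity, (2), (3) and right $K$-invariance hold everywhere.

Finally, suppose that $\Theta$ is countable-to-one on a conull subset of $G/K$. Then so is $\Theta'$ on $O/K$. By the Lusin--Novikov theorem, there is a non-null Borel set $A=AK\subset O$ such that $\Theta'$ is injective on $A/K$. Suppose that $\Theta'(x)=\Theta'(y)$ and $x^{-1}y=a^{-1}b$ with $a,b\in A$. Then $\Theta'(a)=\Theta'(b)$ by Claim 2, so $x^{-1}y\in K$. Since $A^{-1}A$ is a $K$-bi-invariant neighborhood of $e$, we can shrink $O$ so that $O^{-1}O\subset A^{-1}A$. Then $\Theta'$ is injective on $O/K$. \eop

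\subsection{Proof of Theorem \ref{A}}
(1) A local conjugacy is a stable orbit equivalence by Lemma \ref{measure}. If $m_X(U)=m_Y(U')$, it preserves the measure, and by ergodicity it extends to an orbit equivalence.

Conversely, let $\theta_0:A\to B$ be a stable orbit equivalence, and let $U_0\subset Y$ witness separatedness. By ergodicity, there is a Borel map $\theta:X\to U_0$ with $\theta(x)\in\Lambda\theta_0(\Gamma x\cap A)$ for almost every $x$. Choose a conull $\Gamma$-invariant Borel set $X_0\subset X$ such that:
\begin{itemize}
\item for $x,x'\in X_0$, we have $\theta(x')\in\Lambda\theta(x)$ if and only if $x'\in\Gamma x$;
\item a Borel set $C\subset X_0$ is null if and only if $\Lambda\theta(C)$ is null;
\item the points of $\theta(X_0)$ have trivial stabilizers in $\Lambda$.
\end{itemize}
In particular, $\theta_*m_X\ll m_Y|_{U_0}$. So Theorem \ref{tech} applies to the lift of $\theta$ to $G$. We get an open neighborhood $U_1$ of $x_0=eK$, a continuous injection $\theta':U_1\to Y$ and a map $\delta:\Gamma_{U_1}\to\Lambda$ such that $\theta'(gx)=\delta(g)\theta'(x)$ whenever $x,gx\in U_1$. Shrinking $X_0$, we may assume that $\theta'(x)\in\Lambda\theta(x)$ on $X_0\cap U_1$. The first and third properties of $X_0$ give
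\begin{equation}\label{onto}
\Lambda_{\theta'(C)}\subset\delta(\Gamma_C)\qquad\text{for every }C\subset X_0\cap U_1.
\end{equation}

We show next that $\theta'$ is open near $x_0$. Let $B_r$ be the open ball of radius $r$ about $x_0$ for a $G$-invariant metric, and choose $r$ with $\overline{B_{3r}}\subset U_1$. Note that $gB_r\subset B_{3r}$ for all $g\in\Gamma_{B_r}$. The set $\theta'(B_r\cap X_0)$ is non-null, so it meets its translate by every element of some open neighborhood $N$ of $e$ in $H$. By \eqref{onto}, $(\Lambda\cap N)\theta'(x_0)$ is contained in the compact set $\theta'(\overline{B_{3r}})$. By density, so is the open set $N\theta'(x_0)$. Since $\theta'$ is a homeomorphism of $\overline{B_{3r}}$ onto its image, it maps some open neighborhood $U\subset B_r$ of $x_0$ homeomorphically onto an open set $U'\subset Y$.

By Lemma \ref{measure}, applied to the pull-back of $m_Y|_{U'}$, the set $\theta'(U\cap X_0)$ is conull in $U'$. Hence $\Lambda_{U'}=\Lambda_{\theta'(U\cap X_0)}$, and \eqref{onto} gives $\Lambda_{U'}=\delta(\Gamma_U)$.

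For $g\in\Gamma_U$ and $x\in U$ we have $gx\in U_1$, so $\theta'(gx)=\delta(g)\theta'(x)$. Since $\theta'$ is injective on $U_1$, it follows that $gx=x'$ if and only if $\delta(g)\theta'(x)=\theta'(x')$, for $x'\in U$. It also follows that elements of $\Gamma_U$ with the same image under $\delta$ agree on $U$, and so are equal by freeness. Thus $(\theta'|_U,\delta|_{\Gamma_U})$ is a local conjugacy, and it induces the same map on orbits as $\theta_0$.

If $\theta_0$ is an orbit equivalence, then $\theta'$ is injective and piecewise of the form $\lambda\theta_0$ with $\lambda\in\Lambda$. Hence $m_X(U)=m_Y(U')$.

(2) This follows from (1) and Lemma \ref{invariance}. \eop

\subsection{Proof of Theorem \ref{D}}
Suppose that $\rho$ is as in (1). Choose an open neighborhood $V_1$ of $e$ with $V_1V_1^{-1}\subset V$. For $x,y\in V_1$ we have $\rho(y)\rho(x)^{-1}=\rho(yx^{-1})$, so $\rho|_{V_1}$ is a reduction. Composing it with a Borel map $G\to V_1$ which moves each point within its $\Gamma$-orbit gives a reduction on $G$. If $\rho$ is open, it is a local isomorphism of l.c.s.c.\ groups. It then preserves the Haar measure class near $e$, and is a stable orbit equivalence there.

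Conversely, let $\Theta:G\to H$ be a Borel map which is a reduction on a conull set. Apply Theorem \ref{tech} with $K=\{e\}$, taking $\Theta'$ injective. Put $V=O$ and $\rho(x)=\Theta'(x)\Theta'(e)^{-1}$. If $x,y,xy\in V$, then $\Theta'(x)^{-1}\Theta'(xy)=\Theta'(e)^{-1}\Theta'(y)$, that is, $\rho(xy)=\rho(x)\rho(y)$. For $g\in\Gamma\cap V$ we have $\rho(g)=\delta(g)\in\Lambda$. If $g\in V$ and $\rho(g)\in\Lambda$, then $\Theta(gx)\in\Lambda\Theta(x)$ for almost every $x\in V\cap g^{-1}V$, and so $g\in\Gamma$. This proves (1).

A stable orbit equivalence extends to such a map $\Theta$, for which $\Lambda\Theta(C)$ is non-null whenever $C$ is non-null. Then $\rho(C)$ is non-null for every small compact neighborhood $C$ of $e$. Hence $\rho(CC^{-1})=\rho(C)\rho(C)^{-1}$ is a neighborhood of $e$, and $\rho$ is open. This proves (2). \eop

\section{Proofs of Corollaries \ref{B} and \ref{C}}\label{cors}

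In both cases we check that the second action is separated.

\subsection{Stabilizers of generic tuples}
Let $H$ be a compact real or $p$-adic Lie group and $Y=H/L$. Call a non-empty open set $U\subset Y$ {\it analytic} if every $h\in H$ which fixes a non-null subset of $U$ fixes $U$ pointwise.

In the real case, the connected components of $Y$ are analytic, since $H$ acts by real analytic maps. In the $p$-adic case, every small polydisc $U$ about $y_0=eL$ is analytic. Indeed, cover $L\times\{y_0\}$ by finitely many polydiscs in $H\times Y$ on which the action is given by convergent power series. For small $U$, every $h$ with $hU\cap U\neq\emptyset$ is then given on $U$ by convergent power series, and a non-zero power series vanishes only on a null set.

\begin{lemma}\label{base}
Let $U\subset Y$ be analytic, let $N<H$ be its pointwise stabilizer, and put $k=\dim H+1$. Then $H_\by=N$ for almost every $\by\in U^k$.
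\end{lemma}

{\it Proof.} Let $S$ be a closed subgroup of $H$ containing $N$.

Suppose that $N$ is not open in $S$. Then each of the countably many open subgroups of $S$ fixes only a null subset of $U$. So for almost every $y\in U$, the stabilizer $S_y$ is not open in $S$, and $\dim S_y<\dim S$.

Suppose that $N$ is open in $S$. Then each of the finitely many cosets $hN\neq N$ in $S$ fixes only a null subset of $U$. So $S_y=N$ for almost every $y\in U$.

Start with $S=H$ and add one point at a time. The first case occurs at most $\dim H$ times, and the lemma follows from Fubini's theorem. \eop

\subsection{Proof of Corollary \ref{B}}
If $H$ is a real or $p$-adic Lie group, take $U$, $N$ and $k$ as in Lemma \ref{base}. Then $H_\by H_\bz=N$ for almost every $(\by,\bz)\in U^k\times U^k$, and $\Lambda\cap N=\{e\}$ by freeness. So the action is separated.

Now suppose that $Y=H/L$ is connected, and let $\lambda\in\Lambda\setminus\{e\}$. By the Peter--Weyl theorem, there is a closed normal subgroup $H_1<H$ such that $H/H_1$ is a Lie group and $\lambda$ acts non-trivially on the connected manifold $Y_1=H/H_1L$. Apply Lemma \ref{base} to $H/H_1\act Y_1$, with $U=Y_1$. For $k=\dim(H/H_1)+1$ and almost every $(\by,\bz)\in Y^k\times Y^k$, all elements of $H_\by H_\bz$ act trivially on $Y_1$. So the action is separated, with $U=Y$.

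In both cases Theorem \ref{A} applies. \eop

\subsection{Proof of Corollary \ref{C}}
We use three results from the literature.
\begin{itemize}
\item The closure $G$ of a Zariski dense subgroup $\Gamma<SL_d(\mathbb Z)$ in $SL_d(\widehat{\mathbb Z})$ is open \cite[Window 9]{LS03}, and $\Gamma\act G$ has spectral gap \cite[Theorem 1]{BV10}. (If $\Gamma$ is not finitely generated, apply the latter to a finitely generated subgroup with the same closure.)
\item For large $p$, no proper closed subgroup of $SL_d(\mathbb Z_p)$ maps onto $SL_d(\mathbb F_p)$ \cite[Window 9]{LS03}.
\item There is a constant $c$ such that, for all large $p$ and every maximal subgroup $M<SL_d(\mathbb F_p)$, a non-scalar matrix fixes a proportion at most $c/p$ of the points of $SL_d(\mathbb F_p)/M$. For $d\geqslant3$ this is due to M. Liebeck and J. Saxl \cite{LSa91}, with $c=4/3$. For $d=2$ it follows from Dickson's classification: a maximal subgroup of $PSL_2(\mathbb F_p)$ is a Borel subgroup or has order at most $\max(p+1,60)$, while non-trivial conjugacy classes have size at least $p(p-1)/2$.
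\end{itemize}

By Theorem \ref{A} and Lemmas \ref{block} and \ref{invariance}, it suffices to show that the two actions are separated. We treat $\Lambda\act H/L$, writing $d$ for $d'$. Let $L_p$ be the projection of $L$ to $SL_d(\mathbb Z_p)$.

\medskip
{\bf Claim.} Either some $L_p$ is not open, or $L$ fails to map onto $SL_d(\mathbb F_p)$ for infinitely many $p$.

{\it Proof of the claim.} This is a standard Goursat argument. If the claim fails, then all $L_p$ are open, and $L_p=SL_d(\mathbb Z_p)$ for large $p$. For large $p$, the group $PSL_d(\mathbb F_p)$ is a composition factor of $L$, but not of any $L_q$ with $q\neq p$. It is therefore not a composition factor of the projection of $L$ away from $p$. So it is one of $L\cap SL_d(\mathbb Z_p)$, which is a closed normal subgroup of $SL_d(\mathbb Z_p)$. This subgroup then maps onto $SL_d(\mathbb F_p)$, and so equals $SL_d(\mathbb Z_p)$.

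Thus $L\supset\prod_{p>p_0}SL_d(\mathbb Z_p)$ for some $p_0$. The projection of $L$ to $\prod_{p\leqslant p_0}SL_d(\mathbb Z_p)$ is open, because a closed subgroup of a product of pro-$p$ groups, for distinct primes, is the product of its projections. So $L$ is open, a contradiction. \eoc

Suppose first that $L_p$ is not open. Choose an analytic set in $SL_d(\mathbb Z_p)/L_p$ which is the orbit of the base point under an open subgroup. Its pointwise stabilizer $N$ lies in $L_p$ and is normalized by that open subgroup. So the Lie algebra of $N$ is a proper ideal of $\mathfrak{sl}_d(\mathbb Q_p)$, and $N$ is finite. Then $N$ is centralized by an open subgroup, and so consists of scalars. By Lemma \ref{base}, the preimage of our analytic set in $H/L$ witnesses separatedness.

Otherwise, for infinitely many $p$ the reduction of $L$ modulo $p$ lies in a maximal subgroup $M_p<SL_d(\mathbb F_p)$. Put $k=d^2$. By the union bound, as in \cite{LSh99}, the probability that $k$ independent uniform points of $SL_d(\mathbb F_p)/M_p$ are all fixed by one non-scalar matrix is at most $p^{d^2-1}(c/p)^k=c^k/p$. Any $\lambda\in\Lambda\setminus\{e\}$ is non-scalar modulo all large $p$. Hence the set of $(\by,\bz)\in(SL_d(\widehat{\mathbb Z})/L)^{2k}$ with $\lambda\in H_\by H_\bz$ has measure at most $2c^k/p$ for infinitely many $p$, and so is null. Since $H/L$ is open in $SL_d(\widehat{\mathbb Z})/L$, the action is separated. \eop

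It remains to justify the example in the introduction. If $U$ is a block of $X_{\Gamma,S}$, then the closure of $\Gamma_U$ in the homeomorphism group of $U$ is the quotient of an open subgroup of $\prod_{p\in S}PSL_d(\mathbb F_p)$ by a finite subgroup. Up to finitely many exceptions, its composition factors are the groups $PSL_d(\mathbb F_p)$ with $p\in S$. So the virtual conjugacy class determines $S$ up to a finite set.

\section{Proofs of Theorems \ref{E} and \ref{F}}\label{counter}

Each construction gives a family of actions $\alpha_J$ indexed by the subsets $J$ of $\mathbb N=\{1,2,\dots\}$. We will show that each virtual conjugacy class contains only countably many of them, so that there are continuum many classes.

\begin{lemma}\label{pigeon}
Let $X=\varprojlim X_m$ be an inverse limit of finite sets. Call the fibers of $X\to X_m$ the $m$-cells, and fix an $m$-cell $C_m$ for each $m$. Let $(\alpha_J)_{J\subset\mathbb N}$ be free ergodic profinite actions of a finitely generated group $\Gamma$ on $X$. Assume that $\alpha_J$ permutes the $m$-cells, in a way that depends only on $J\cap[1,m]$.

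If uncountably many $\alpha_J$ are virtually conjugate, then there are $m$, sets $J\neq J'$ with $J\cap[1,m]=J'\cap[1,m]$, and a homeomorphism $T$ of $C_m$ such that
\begin{equation}\label{T}
T\alpha_J(g)=\alpha_{J'}(g)T\quad\text{on }C_m,\qquad\text{whenever }\alpha_J(g)C_m=C_m.
\end{equation}
\end{lemma}

{\it Proof.} Fix $\alpha_I$ in the given class. For each $\alpha_J$ in this class, choose a local conjugacy from $\alpha_I$ to $\alpha_J$. After restricting it and composing with an element of $\alpha_J(\Gamma)$, it is a homeomorphism $T_J:Z\to C_m$, for some $m$ and some clopen set $Z$. By Lemma \ref{block}, the associated map $\delta$ is an isomorphism between finite index subgroups of $\Gamma$. These are finitely generated, so there are only countably many possibilities for $(m,J\cap[1,m],Z,\delta)$. Choose $J\neq J'$ with the same data, and put $T=T_{J'}T_J^{-1}$. \eop

\subsection{Proof of Theorem \ref{E}}
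Let $S$ be a free basis of $\Gamma$, and let $a,b\in S$ be distinct. Fix $\kappa>0$ such that
\begin{equation}\label{gap}
\kappa\|f\|_2^2\leqslant\sum_{s\in S}\|f\circ s-f\|_2^2\qquad\text{for all }f\in L^2(G)\ominus\mathbb C1.
\end{equation}
Let $G_1>G_2>\cdots$ be open normal subgroups of $G$ with trivial intersection, and let $k_n$ be the order of $b$ in $G/G_n$. Since $b$ has infinite order, we may assume that $16/\kappa\leqslant k_1<k_2<\cdots$. The $m$-cells are the cosets of $G_m$, and $C_m=G_m$.

For $J\subset\mathbb N$, put $j_J(x)=k_{n+1}$ if $x\in G_n\setminus G_{n+1}$ with $n\in J$, and $j_J(x)=0$ otherwise. Define $\phi_J(x)=b^{j_J(x)}x$. Since $b^{k_{n+1}}\in G_{n+1}$, the map $\phi_J$ is a bijection which preserves each set $G_n\setminus G_{n+1}$. It preserves $G_m$, and it is a left translation on every other $m$-cell. So it permutes the $m$-cells, in a way that depends only on $J\cap[1,m]$. Define a profinite action $\alpha_J$ of $\Gamma$ on the space $G$ by
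$$\alpha_J(a)x=a\phi_J(x),\qquad\alpha_J(s)x=sx\quad\text{for }s\in S\setminus\{a\}.$$

{\bf Claim 1.} The action $\alpha_J$ is free at every point and has the same orbits as the translation action.

{\it Proof of Claim 1.} Write $j=j_J$. As $\Gamma$ is free, we can define a $\Gamma$-valued cocycle $c$ for $\alpha_J$, and a $\Gamma$-valued cocycle $c'$ for the translation action, by
$$c(a,x)=ab^{j(x)},\qquad c'(a,x)=ab^{-j(x)},\qquad c(s,x)=c'(s,x)=s\quad(s\in S\setminus\{a\}).$$
Since $j(b^{\pm j(x)}x)=j(x)$, the identities
$$\alpha_J(g)x=c(g,x)x,\qquad gx=\alpha_J(c'(g,x))x,\qquad c'(c(g,x),x)=g$$
hold for $g\in S$, and hence for all $g\in\Gamma$. The first two show that the orbits coincide. If $\alpha_J(g)x=x$, then $c(g,x)=e$, and the third gives $g=e$. \eoc

The action $\alpha_J$ differs from the translation action only in the way $a$ acts on $G_1$. We show that this part of the action is not needed for spectral gap. Put
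$$\mathcal D(f)=\sum_{s\in S\setminus\{a\}}\|f\circ s-f\|_2^2+\int_{G\setminus G_1}|f(ax)-f(x)|^2\,dx.$$

{\bf Claim 2.} There is $\kappa'>0$ with $\kappa'\|f\|_2^2\leqslant\mathcal D(f)$ for all $f\in L^2(G)\ominus\mathbb C1$. In particular, every $\alpha_J$ has spectral gap.

{\it Proof of Claim 2.} Put $k=k_1$, and let $C$ be a coset of $G_1$. The sets $b^iC$, for $0\leqslant i<k$, are disjoint, and
$$\int_C|f|^2\leqslant2\int_{b^iC}|f|^2+2k^2\|f\circ b-f\|_2^2.$$
Averaging over $i$, and using the result for $C=G_1$ and $C=aG_1$, we get
$$\int_{G_1}|f(ax)-f(x)|^2\,dx\leqslant\frac8k\|f\|_2^2+8k^2\|f\circ b-f\|_2^2.$$
Together with \eqref{gap} and $8/k\leqslant\kappa/2$, this gives $\frac\kappa2\|f\|_2^2\leqslant(1+8k^2)\mathcal D(f)$. \eoc

Consider the graph on the $m$-cells with an edge between $C$ and $sC$ for each $s\in S$, except when $s=a$ and $C\subset G_1$. By Claim 2, it is connected. Following a path, we see that for any two $m$-cells $C,C'$ there is $g\in\Gamma$ such that
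\begin{equation}\label{path}
gC=C'\qquad\text{and}\qquad\alpha_J(g)=g\ \text{ on the coset of $G_1$ containing $C$, for all }J.
\end{equation}
Applying this to cells of all levels, we find that
$$B_m=\{g\in\Gamma\cap G_m\mid\alpha_J(g)=g\text{ on $G_m$ for all }J\}$$
is dense in $G_m$.

Suppose that uncountably many $\alpha_J$ are virtually conjugate, and take $m,J,J',T$ from Lemma \ref{pigeon}. By \eqref{T}, $T$ commutes with left translation by $B_m$. Hence $T(x)=xt$ for some $t\in G_m$.

By \eqref{path}, there is $h\in\Gamma$ such that $haG_m=G_m$ and $\alpha_J(h)=\alpha_{J'}(h)=h$ on $aG_m$. Then $\alpha_J(ha)x=ha\phi_J(x)$ for $x\in G_m$, and likewise for $J'$. Applying \eqref{T} to $ha$ gives $\phi_J(x)t=\phi_{J'}(xt)$, that is, $j_J(x)=j_{J'}(xt)$ for all $x\in G_m$. The non-zero values of $j_J$ on $G_m$ are the numbers $k_{n+1}$ with $n\in J$ and $n\geqslant m$. So $J\cap[m,\infty)=J'\cap[m,\infty)$, and therefore $J=J'$, a contradiction. \eop

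\subsection{Proof of Theorem \ref{F}}
We again modify one generator, now by a map which lies in the ambient compact group.

\medskip
{\bf Step 1: a Kazhdan group with infinite center.} For a commutative ring $R$, let $EL_n(R)$ be the group generated by the elementary matrices. Let $P(R)$ be the group of $5\times5$ matrices
$$\begin{pmatrix}1&u&z\\0&M&v\\0&0&1\end{pmatrix},\qquad M\in EL_3(R),\quad u^{\mathsf T},v\in R^3,\quad z\in R.$$
For $z\in R$, write $\zeta^z$ for the central element with $M=I$, $u=0$, $v=0$ and upper right entry $z$.

If $R$ is finitely generated, then $P(R)$ has property (T). Indeed, $EL_3(R)$ has property (T) \cite[Theorem 1.1]{EJ08}, and the pair $(EL_2(R)\ltimes R^2,R^2)$ has relative property (T) \cite{Sh99}. Each elementary matrix in a position of $u$ or $v$ lies in one of finitely many such subgroups $R^2$, and $\zeta^z$ is a commutator of two of these matrices. So $P(R)$ is boundedly generated by subgroups with relative property (T). As in \cite{Sh99}, almost invariant vectors are then uniformly almost invariant, which gives property (T).

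\medskip
{\bf Step 2: the action.} Choose a free group $\Delta=\Delta_0*\langle a\rangle$ of rank $3$, embedded in a profinite group $Q$, such that $\Delta_0$ is dense and $\Delta_0\act Q$ has spectral gap. For example, take free generators $a',b,c$ of a subgroup of $SL_2(\mathbb Z)$. Let $\Delta_0=\langle b,c\rangle$, let $Q$ be its closure in $SL_2(\mathbb Z_p)$, which is open, and let $a$ be a non-trivial power of $a'$ lying in $Q$. Spectral gap holds by \cite{BV10}. Fix strictly decreasing open normal subgroups $Q_n<Q$ with trivial intersection.

Choose primes $q_1<q_2<\cdots$ and functions $t_n:Q/Q_n\to\mathbb F_{q_n}$ with the following property. No non-zero integer polynomial in $|Q/Q_n|$ variables, with degree and coefficients bounded by $n$, vanishes at the tuple of values of $t_n$. To arrange this, pick an integer point off finitely many hypersurfaces, and then take $q_n$ large. In particular, $t_n$ is injective. Put
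$$A=\prod_n\mathbb F_{q_n},\qquad R=\prod_n\mathbb F_{q_n}^{\,Q/Q_n},\qquad t=(t_n)_n\in R.$$
We view $R$ as a ring of continuous functions $Q\to A$, on which $Q$ acts by left translation. The subring $\mathbb Z[t]$ is dense in $R$, by interpolation and the Chinese remainder theorem.

Let $R_0\subset R$ be the ring generated by the $\Delta$-translates of $t$. A non-zero element of $R_0$ vanishes at no point of $Q$. Indeed, it is a non-zero polynomial in finitely many distinct translates of $t$, so at any given point its $n$-th coordinate is non-zero for large $n$.

The profinite group $G=P(R)\rtimes Q$ acts transitively on $X=Q\times P(A)$ by
$$(f,g)(x,y)=(gx,f(gx)y).$$
Thus $X=G/K$ for a closed subgroup $K$. This action is the inverse limit of actions on the finite sets $X_m=Q/Q_m\times P(\prod_{n\leqslant m}\mathbb F_{q_n})$. Let $C_m$ be the $m$-cell containing $(e,I)$.

Let $N<P(R_0)$ be generated by the $\Delta$-conjugates of $P(\mathbb Z[t])$, and put
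$$\Gamma=N\rtimes\Delta,\qquad\Gamma_0=N\rtimes\Delta_0.$$
The group $\Gamma$ is finitely generated, since $P(\mathbb Z[t])$ and $\Delta$ are. It acts freely at every point: if $(f,g)$ fixes $(x,y)$, then $g=e$ and $f(x)=I$, whence $f=I$.

Since $P(\mathbb Z[t])$ is dense in $P(R)$, the group $\Gamma_0$ is dense in $G$. Moreover, $\Gamma_0\act G$ has spectral gap. Indeed, by property (T), almost invariant vectors in $L^2(G)\ominus\mathbb C1$ would be close to $P(R)$-invariant vectors. These form the space $L^2(Q)\ominus\mathbb C1$, where $\Delta_0$ has no almost invariant vectors.

\medskip
{\bf Step 3: the embeddings.} For $J\subset\mathbb N$, define $j_J:Q\to\mathbb Z$ by $j_J(x)=q_1\cdots q_n$ if $x\in Q_n\setminus Q_{n+1}$ with $n\in J$, and $j_J(x)=0$ otherwise. The reduction of $j_J$ modulo $q_m$ vanishes on $Q_m$, is constant on the other cosets of $Q_m$, and depends only on $J\cap[1,m]$. So $j_J$ defines an element of $R$, and $\phi_J=\zeta^{j_J}$ lies in the center of $P(R)$. Since $a\phi_J$ and $a$ induce the same automorphism of $N$, there is a homomorphism $\tau_J:\Gamma\to G$ with
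$$\tau_J|_{\Gamma_0}=\mathrm{id},\qquad\tau_J(a)=a\phi_J.$$
Its image contains $\Gamma_0$, so it is dense and its translation action has spectral gap. Let $\alpha_J$ be the resulting action on $X$.

The element $\zeta=\zeta^1\in\Gamma_0$ is central in $G$. By induction on word length,
$$\alpha_J(g)(x,y)=\zeta^{n}g(x,y)\qquad\text{for some }n=n(g,x)\in\mathbb Z.$$
It follows that $g(x,y)=\alpha_J(\zeta^{-n}g)(x,y)$, so $\alpha_J$ has the same orbits as the original action. If $\alpha_J(g)$ fixes a point, then $g=\zeta^{-n}$. But then $\alpha_J(g)=g$, and so $g=e$. Hence $\alpha_J$ is free at every point, and $\tau_J$ is injective.

Suppose that uncountably many $\alpha_J$ are virtually conjugate, and take $m,J,J',T$ from Lemma \ref{pigeon}. Let $G_m<G$ be the stabilizer of $C_m$, an open subgroup. By \eqref{T}, $T$ commutes with $\Gamma_0\cap G_m$, and hence with $G_m$. By density, there is $h\in\Gamma_0$ with $\tau_J(ha)=ha\phi_J\in G_m$. On $C_m$ we then have
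$$\tau_J(ha)T=T\tau_J(ha)=\tau_{J'}(ha)T.$$
So $\phi_J$ and $\phi_{J'}$ agree on $C_m$. Since $\mathbb Z\to A$ is injective, $j_J=j_{J'}$ on $Q_m$. Thus $J\cap[m,\infty)=J'\cap[m,\infty)$, and therefore $J=J'$, a contradiction. \eop

\begin{thebibliography}{LSh99}

\bibitem[BV10]{BV10} J. Bourgain, P. Varj\'u: {\it Expansion in $SL_d(\mathbb Z/q\mathbb Z)$, $q$ arbitrary}, Invent. Math. {\bf 188} (2012), 151--173.

\bibitem[EJ08]{EJ08} M. Ershov, A. Jaikin-Zapirain: {\it Property (T) for noncommutative universal lattices}, Invent. Math. {\bf 179} (2010), 303--347.

\bibitem[Fu09]{Fu09} A. Furman: {\it A survey of measured group theory}, in Geometry, rigidity, and group actions, 296--374, Univ. Chicago Press, 2011.

\bibitem[Gi26]{Gi26} F. E. Giritlio\u{g}lu: {\it Translation actions on non-unimodular groups and strong ergodicity}, preprint arXiv:2603.29031.

\bibitem[Io08]{Io08} A. Ioana: {\it Cocycle superrigidity for profinite actions of property (T) groups}, Duke Math. J. {\bf 157} (2011), 337--367.

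\bibitem[Io13]{Io13} A. Ioana: {\it Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap}, J. Eur. Math. Soc. {\bf 18} (2016), 2733--2784; arXiv:1309.3026.

\bibitem[Io14]{Io14} A. Ioana: {\it Strong ergodicity, property (T), and orbit equivalence rigidity for translation actions}, J. Reine Angew. Math. {\bf 733} (2017), 203--250; arXiv:1406.6628.

\bibitem[Io18]{Io18} A. Ioana: {\it Compact actions whose orbit equivalence relations are not profinite}, arXiv:1807.05476.

\bibitem[Li15]{Li15} X. Li: {\it Continuous orbit equivalence rigidity}, arXiv:1503.01704.

\bibitem[LSa91]{LSa91} M. Liebeck, J. Saxl: {\it Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. {\bf 63} (1991), 266--314.

\bibitem[LSh99]{LSh99} M. Liebeck, A. Shalev: {\it Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. {\bf 12} (1999), 497--520.

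\bibitem[LS03]{LS03} A. Lubotzky, D. Segal: {\it Subgroup growth}, Progress in Mathematics {\bf 212}, Birkh\"auser, 2003.

\bibitem[MS02]{MS02} N. Monod, Y. Shalom: {\it Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. {\bf 164} (2006), 825--878.

\bibitem[Sh99]{Sh99} Y. Shalom: {\it Bounded generation and Kazhdan's property (T)}, Publ. Math. IH\'ES {\bf 90} (1999), 145--168.

\end{thebibliography}

\end{document}
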